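\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Barrier Proof of the Gluing Theorem for Lagrangian Translating Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Su's theorem that a Lawlor neck can be glued into two intersecting Grim Reaper cylinders to produce embedded Lagrangian translating solitons. One explicit supersolution inverts the linearized operator on the whole glued manifold, and a quadratic identity replaces the Lagrangian neighbourhood theorem. The proof works in $\C^m$ for every $m\geq 2$.
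\end{abstract}

\tableofcontents

\section{Introduction}

Lagrangian mean curvature flow is expected to deform Lagrangians in a Calabi--Yau manifold into the special Lagrangians of Harvey--Lawson \cite{HL}, passing through singularities on the way; see Joyce's conjectures \cite{JoyceConj}. For zero-Maslov flows these singularities are of Type II \cite{Neves}. Among their candidate models are the \emph{Lagrangian translating solitons}, the Lagrangians in $\C^m$ whose mean curvature satisfies
\begin{align}\label{translator}
H+T^{\perp}=0
\end{align}
for a constant vector $T$. We fix $T=-e_m$, where $e_m=(0,\dots,0,1)$.

The basic example is the Grim Reaper cylinder
\[
L_0=\R^{m-1}\times\{-\log\cos s-i(s-\pi/2)\::\:|s|<\pi/2\}.
\]
Further explicit solitons are due to Joyce--Lee--Tsui \cite{JLT}, Castro--Lerma \cite{CL} and Su--Wood \cite{SW}, and a classification under a two-plane blow-down hypothesis is given by Yuan \cite{Yuan}. Su \cite{Su} obtained examples of a different kind, by desingularizing the union of $L_0$ and its image under
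\[
P_{(\phi,\lambda)}(z)=(e^{i\phi_1}z_1,\dots,e^{i\phi_{m-1}}z_{m-1},\,z_m+\lambda+i\phi_m).
\]
The purpose of this paper is to give an elementary proof of that result.

\begin{theorem*}
Let $m\geq2$, $\lambda\in\R$, and $\phi\in(0,\pi)^m$ with $\phi_1+\dots+\phi_m=\pi$. There are $\delta>0$ and a continuous family $L_t$, $0<t<\delta$, of smooth, properly embedded Lagrangian translating solitons, each diffeomorphic to $S^{m-1}\times\R$, such that
\[
L_t\longrightarrow L_0\cup P_{(\phi,\lambda)}(L_0)\qquad\text{as }t\to0,
\]
both as varifolds and, with suitable orientations, as currents.
\end{theorem*}

The proof in \cite{Su} treats $m\geq3$. It inserts a Lawlor neck of size $t$ and inverts the linearized operator in weighted Sobolev spaces, separately on the cylinders, near the conical points and on the neck. These estimates are then patched with logarithmic cut-offs. The nonlinear terms are controlled through Lagrangian neighbourhoods and estimates of Joyce \cite{Joyce3} and Pacini \cite{Pacini}. We keep Su's approximate solution and replace all of this analysis by two observations.

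The first concerns the linearized operator $\cL=\Delta+\langle\nabla X,\nabla\,\cdot\,\rangle$, where $X=\re z_m$. Put the intersection point at the origin. A large multiple of $e^{-X/2}$, plus a cut-off of $1-|z|^{\epsilon}$, is a positive strict supersolution of $\cL$ on the \emph{entire} glued manifold. The maximum principle therefore inverts $\cL$ in one step. The inverse has norm $O(t^{-\epsilon})$, and we can afford this loss: the initial error is $O(t^{9/4})$, while the nonlinear terms only matter at size $t^2$.

The second is that the normal graph $x+J\xi(x)$ over a Lagrangian is again Lagrangian whenever $\xi-\frac12A(\xi,\xi)$ is a gradient, where $A$ is the second fundamental form. If we take $\xi$ as the unknown, the nonlinear term is an explicit power series, and its estimate takes a few lines.

Apart from Lawlor's examples, we use only textbook elliptic theory and the contraction principle. No result of \cite{Su} is assumed.

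Several ingredients have earlier sources. Lawlor necks were glued into special Lagrangians by Butscher \cite{Butscher}, Y.-I. Lee \cite{YLee}, D. Lee \cite{DLee}, Joyce \cite{Joyce3} and Pacini \cite{Pacini}. The good sign produced by an exponential weight is already exploited in \cite{Su}. Biquard--Macbeth \cite{BM} use an exponential barrier and exhaustion on Cao's steady soliton, although they treat their glued manifold by a blow-up argument. The computation for $|z|^\epsilon$ is the classical one behind the monotonicity formula, and the identity for $\xi$ is an explicit form of Weinstein's neighbourhood \cite{Weinstein} with normal spaces as fibres. For $m=2$ we match a logarithmic end with a Green's function, a device familiar from connected sums of surfaces \cite{MPP}.

Section 2 derives the equation for normal graphs, and Section 3 describes the cylinders and the neck. Section 4 builds the approximate solutions for $m\geq3$. Sections 5 and 6 solve the linear and nonlinear problems in all dimensions. Section 7 supplies the approximate solutions for $m=2$.

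Throughout, $t$ is small, and $c,C,C_k$ are positive constants independent of $t$. We write $r=|z|$ and $\rho=\min\{r,1\}$. The notation $f=O_*(g)$ means that $|\nabla^kf|\leq C_k\,g\,r^{-k}$ for all $k\geq0$ on the region in question.

\section{Geometry of Lagrangian Translating Solitons}

\subsection{Preliminaries}

Write $z_m=X+iY$, let $J$ be multiplication by $i$, and let $\omega=\langle J\cdot,\cdot\rangle$. The angle $\theta:M\to\R/\pi\mathbb{Z}$ of a Lagrangian $M\subset\C^m$ is the argument of the complex determinant of a basis of $T_xM$. It satisfies $H=J\nabla\theta$ \cite{HL}. Since $J$ exchanges tangent and normal vectors, $J\nabla Y=-e_m^\perp$, and so
\begin{align}\label{angle}
H-e_m^\perp=J\nabla(\theta+Y).
\end{align}
Thus $M$ satisfies \eqref{translator} if $\theta+Y$ is constant.

A graph $\{x+J\beta(x)\}$ over a domain in a Lagrangian plane $\Pi$ is Lagrangian exactly when $\beta$ is closed as a $1$-form. If $\beta=\nabla\psi$, its angle is
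\begin{align}\label{graphangle}
\theta=\theta_\Pi+\tr\arctan D^2\psi .
\end{align}

\subsection{Normal graphs}

Let $A=-J\,\mathrm{II}$, where $\mathrm{II}$ is the second fundamental form of $M$, so that $A$ takes tangent values. The cubic form $\langle A(\cdot,\cdot),\cdot\rangle$ is totally symmetric. By the Codazzi equation, so is its covariant derivative. For a tangent vector field $\xi$ and a function $u$, set
\[
F_\xi(x)=x+J\xi(x),\qquad \dv_X\xi=\dv\xi+\langle\nabla X,\xi\rangle,\qquad \cL u=\dv_X\nabla u .
\]
Regard $Z(\xi)=-A(\xi,\cdot)+i\nabla\xi$ as an endomorphism of $T_xM\otimes\C=\C^m$. When $|Z(\xi)|<1$, define
\[
Q(\xi)=\tfrac12\dv_XA(\xi,\xi)+\im\tr\big(\log(I+Z(\xi))-Z(\xi)\big).
\]

\begin{lemma}\label{normal}
Suppose that $\xi$ is $C^1$, that $|Z(\xi)|<1$, and that
\begin{align}\label{closed}
\xi-\tfrac12A(\xi,\xi)=\nabla u .
\end{align}
Then $F_\xi$ is a Lagrangian immersion, and the value of $\theta+Y$ on it exceeds the value at the corresponding point of $M$ by $\cL u+Q(\xi)$.
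\end{lemma}

\begin{proof}
Put $S=I-A(\xi,\cdot)$. For tangent $v$ we have $dF_\xi(v)=Sv+J\nabla_v\xi=(I+Z)v$, so $F_\xi$ is an immersion. Differentiating \eqref{closed} gives
\[
\langle\nabla_v\xi,Sv'\rangle=\nabla^2u(v,v')+\tfrac12\langle(\nabla_vA)(\xi,\xi),v'\rangle ,
\]
which is symmetric in $v,v'$. Hence $F_\xi^*\omega(v,v')=\langle Sv,\nabla_{v'}\xi\rangle-\langle\nabla_v\xi,Sv'\rangle=0$.

The angle increases by $\arg\det(I+Z)=\im\tr\log(I+Z)$, and $Y$ increases by $\langle\nabla X,\xi\rangle$. Since $\im\tr Z=\dv\xi$, the total increase is $\dv_X\xi+\im\tr(\log(I+Z)-Z)$. Now substitute \eqref{closed}.
\end{proof}

\section{Building Blocks}

\subsection{Grim Reaper cylinders}\label{reapers}

Let $W_0=L_0$ and $W_1=P_{(\phi,\lambda)}(L_0)$. They are products of two transverse subspaces of $\C^{m-1}$ with the curves
\[
X=-\log\sin Y\quad(0<Y<\pi),\qquad X=\lambda-\log\sin(Y-\phi_m)\quad(\phi_m<Y<\phi_m+\pi).
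\]
The tangent lines of these curves are $e^{-iY}\R$ and $e^{i(\phi_m-Y)}\R$. As $\sum\phi_j=\pi$, we get $\theta+Y=0$ modulo $\pi$ on both cylinders. The curves meet where $\cos\phi_m-\sin\phi_m\cot Y=e^\lambda$, and this happens for exactly one $Y\in(\phi_m,\pi)$. So $W_0\cap W_1$ is a single point. The tangent planes $\Pi_0,\Pi_1$ there are the images of
\[
\R^m\qquad\text{and}\qquad e^{i\phi}\R^m:=e^{i\phi_1}\R\times\dots\times e^{i\phi_m}\R
\]
under one unitary map.

From now on we translate the intersection point to the origin. Then $\theta+Y$ equals the same constant $\theta_0$ on both cylinders, and both planes have angle $\theta_0$. On each $W_\nu$, $\nu=0,1$, the function $X$ is bounded below and all derivatives of $A$ are bounded. Near the origin, $W_\nu$ is the graph of $\nabla a_\nu$ over $\Pi_\nu$, with $a_\nu=O_*(r^3)$. The two curves cross transversally and have four distinct horizontal asymptotes, so
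\begin{align}\label{separation}
\dist(x,W_{1-\nu})\geq c\rho(x)\qquad\text{for }x\in W_\nu .
\end{align}

\subsection{Lawlor necks}

Given $\alpha_1,\dots,\alpha_m>0$, put $\Lambda(y)=y^{-2}\big(\prod_j(1+\alpha_jy^2)-1\big)$ and
\[
\vartheta_j(y)=\int_{-\infty}^y\frac{ds}{(\alpha_j^{-1}+s^2)\sqrt{\Lambda(s)}},\qquad
\eta_j(y)=\sqrt{\alpha_j^{-1}+y^2}\;e^{i\vartheta_j(y)} .
\]

\begin{theorem}[Lawlor \cite{Lawlor}; see also {\cite[Theorems C and D]{JLT}}]
Let $m\geq2$ and $\phi\in(0,\pi)^m$ with $\sum\phi_j=\pi$. The $\alpha_j$ can be chosen so that $\vartheta_j(\infty)=\phi_j$ for all $j$. Then $(\sigma,y)\mapsto(\sigma_1\eta_1(y),\dots,\sigma_m\eta_m(y))$ is a proper Lagrangian embedding of $S^{m-1}\times\R$ with constant angle.
\end{theorem}

Let $N$ be the image of this submanifold under the unitary map of \S\ref{reapers}. It does not contain the origin.

\begin{lemma}\label{ends}
Outside a compact set, $N$ is the union of the graphs of $\nabla(\mu_\nu\log|x|+b_\nu)$ over exterior regions of $\Pi_\nu$, $\nu=0,1$. Here $b_\nu=O_*(r^{-1})$, and the constants $\mu_\nu$ vanish if $m\geq3$. In particular, $N$ has angle $\theta_0$.
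\end{lemma}

\begin{proof}
We work before applying the unitary map. On the end $y\to-\infty$ put $\tau=-1/y$. The formulas give $\re\eta_j=\tau^{-1}f_j(\tau)$ and $\im\eta_j=\tau^{m-1}g_j(\tau)$, with $f_j,g_j$ smooth at $\tau=0$. Moreover $f_j(0)=1$, and $g_j(0)=\mu:=m^{-1}(\alpha_1\cdots\alpha_m)^{-1/2}$ is independent of $j$. So this end is the graph over $\R^m$ of
\[
\mu\,x/|x|^m+O_*(r^{-m}).
\]
The remainder is closed, and integration along rays from infinity gives it a primitive which is $O_*(r^{1-m})$. The leading term has primitive $\mu\log|x|$ if $m=2$, and $\mu|x|^{2-m}/(2-m)$ otherwise. The reflection $z_j\mapsto e^{i\phi_j}\bar z_j$ exchanges the two ends.
\end{proof}

\section{Construction of Approximate Solutions}

\subsection{Lagrangian surgery and the error estimate}\label{surgery}

The next proposition lists everything that we need to know about the glued manifold.

\begin{proposition}\label{approx}
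For small $t>0$ there are properly embedded Lagrangians $M_t\cong S^{m-1}\times\R$, depending smoothly on $t$, with the following properties.
\begin{itemize}
\item[(i)] $\rho\geq ct$ and $X\geq-C$ on $M_t$.
\item[(ii)] There is a fixed $c_0\in(0,\frac14)$ such that each $x\in M_t$ has a neighbourhood $U_x\subset M_t$, containing $M_t\cap B_{c_0\rho(x)}(x)$, for which $\rho(x)^{-1}(U_x-x)$ is a graph over the ball of radius $c_0$ in $T_xM_t$. The graphing map has gradient at most $1$ and $C^k$ norm at most $C_k$ for each $k$.
\item[(iii)] $\theta+Y=\theta_0+E$ for a smooth real function $E$ with
\[
\rho^2|E|+\rho^3|\nabla E|\leq Ct^{9/4}e^{-X/2}.
\]
\item[(iv)] As $t\to0$, $M_t\to W_0\cup W_1$ smoothly on compact subsets of $\C^m\setminus\{0\}$. Also $\vol(M_t\cap B_s(0))\leq Cs^m$ for $s\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof for $m\geq3$]
Let $R=t^{3/4}$ and $D_\nu=\{x\in\Pi_\nu:R\leq|x|\leq2R\}$. Over $D_\nu$, the neck $tN$ is the graph of $\nabla b_{\nu,t}$, where $b_{\nu,t}(x)=t^2b_\nu(x/t)$. Since $t^3/R=R^3$, both $a_\nu$ and $b_{\nu,t}$ are $O_*(R^3)$ there. Fix a smooth function $\chi$ equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$, and put
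\begin{align}\label{psi}
\psi_\nu=\chi(|x|/R)\,a_\nu+\big(1-\chi(|x|/R)\big)\,b_{\nu,t}=O_*(R^3).
\end{align}
Let $M_t$ consist of the graphs of $\nabla\psi_\nu$ over the $D_\nu$, the compact part of $tN$ between their inner boundaries, and the parts of $W_0,W_1$ beyond their outer boundaries. We call these pieces the annuli, the neck and the wings. Clearly $M_t$ is Lagrangian and diffeomorphic to $N$. Properties (i) and (iv) follow from the construction and Lemma \ref{ends}.

By Lemma \ref{ends} and compactness, $N$ satisfies (ii) with $r$ in place of $\rho$, and this condition is invariant under dilation. By \eqref{separation}, $(W_0\cup W_1)\setminus\{0\}$ satisfies (ii). Now $M_t$ agrees with $tN$ for $r\leq R$ and with $W_0\cup W_1$ for $r\geq3R$. On $\frac14\leq r\leq8$, the rescaling $R^{-1}M_t$ converges smoothly to $\Pi_0\cup\Pi_1$. This proves (ii) and embeddedness.

Finally, $E=0$ on the wings and $E=Y$ on the neck. On the annuli, $E=Y+\tr\arctan D^2\psi_\nu$ by \eqref{graphangle}. So $E$ is supported in $r\leq3R$, where $|E|\leq CR$ and $|\nabla E|\leq C$. As $R^3=t^{9/4}$, this gives (iii).
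\end{proof}

The case $m=2$ of Proposition \ref{approx} is proved in Section \ref{two}.

\subsection{Weighted H\"older spaces}

For a tensor field $S$ on $M_t$ and $k=0,1,2$, define
\begin{align*}
|S|_{k,x}&=\sum_{j=0}^k\rho(x)^j\sup_{U_x}|\nabla^jS|+\rho(x)^{k+1/2}\,[\nabla^kS]_{1/2,U_x},\\
\|S\|_k&=\sup_{x\in M_t}\ \rho(x)^{2-k}e^{X(x)/2}\,|S|_{k,x},
\end{align*}
where the H\"older seminorm treats tensors as tensors on $\C^m$. Let $\cC_k$ be the Banach space of functions ($k=0,2$) or tangent vector fields ($k=1$) with finite norm. The weights $\rho$ and $e^X$ vary by bounded factors on each $U_x$. Properties (ii) and (iii) therefore give
\begin{align}\label{basic}
|A|_{1,x}\leq C\rho(x)^{-1},\quad \|\nabla u\|_1\leq C\|u\|_2,\quad\|\dv_X\xi\|_0\leq C\|\xi\|_1,\quad\|E\|_0\leq Ct^{9/4}.
\end{align}

\section{Inverting the Linearized Operator}

We fix $\epsilon=1/16$, and write $D$ for the derivative in $\C^m$.

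\subsection{A global barrier}

\begin{lemma}\label{barrier}
There is a smooth function $w$ on $\C^m\setminus\{0\}$ such that, on $M_t$ for all small $t$,
\[
e^{-X/2}\leq w\leq Ce^{-X/2},\qquad|Dw|\leq C\rho^{\epsilon-1}e^{-X/2},\qquad\cL w\leq-c\rho^{\epsilon-2}e^{-X/2}.
\]
\end{lemma}

\begin{proof}
For an ambient function $h$ we have $\Delta h=\tr_{TM_t}D^2h+\langle H,Dh\rangle$. By \eqref{angle}, $H+\nabla X=e_m+J\nabla E$. Hence
\[
\cL h=\cL_0h+\langle J\nabla E,Dh\rangle,\qquad\text{where}\quad\cL_0h=\tr_{TM_t}D^2h+\partial_Xh .
\]
Since $|\nabla X|\leq1$, $|\nabla r|\leq1$ and $m\geq2$,
\begin{align*}
\cL_0e^{-X/2}&=\big(\tfrac14|\nabla X|^2-\tfrac12\big)e^{-X/2}\leq-\tfrac14e^{-X/2},\\
\cL_0r^\epsilon&=\epsilon r^{\epsilon-2}\big(m-(2-\epsilon)|\nabla r|^2+X\big)\geq\epsilon r^{\epsilon-2}(\epsilon-r).
\end{align*}
Choose a smooth $\zeta\geq0$ on $\C^m\setminus\{0\}$ equal to $1-r^\epsilon$ for $r\leq\epsilon/2$ and to $0$ for $r\geq1$. Then $\cL_0\zeta\leq-\frac12\epsilon^2r^{\epsilon-2}$ for $r\leq\epsilon/2$, and $\cL_0\zeta\leq C$ everywhere. So for a large fixed $K$, the function
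\[
w=Ke^{-X/2}+\zeta
\]
satisfies the three inequalities with $\cL_0$ in place of $\cL$. By (i) and (iii), $\rho|\nabla E|\leq Ct^{1/4}$. Therefore $|\cL w-\cL_0w|\leq Ct^{1/4}\rho^{\epsilon-2}e^{-X/2}$, which is absorbed when $t$ is small.
\end{proof}

\subsection{Estimate for the inverse}

\begin{proposition}\label{inverse}
For small $t$, the operator $\cL:\cC_2\to\cC_0$ is an isomorphism, and $\|\cL^{-1}f\|_2\leq Ct^{-\epsilon}\|f\|_0$.
\end{proposition}

\begin{proof}
Let $\|f\|_0=1$. Since $\rho\geq ct$, Lemma \ref{barrier} gives $|f|\leq\rho^{-2}e^{-X/2}\leq-Ct^{-\epsilon}\cL w$. Exhaust $M_t$ by smooth compact domains, and solve $\cL u_j=f$ on the $j$th domain with zero boundary values. This is possible because $\cL$ has no zeroth order term. The maximum principle yields
\[
|u_j|\leq Ct^{-\epsilon}w\leq Ct^{-\epsilon}e^{-X/2}.
\]
In the rescaled charts of (ii), $\rho(x)^2\cL$ is uniformly elliptic with uniformly $C^1$-bounded coefficients. By the interior Schauder estimate \cite[Theorem 6.2]{GT}, a subsequence converges to a solution of $\cL u=f$, and
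\[
\|u\|_2\leq C\big(\sup e^{X/2}|u|+\|f\|_0\big)\leq Ct^{-\epsilon}.
\]

For injectivity, fix $t$ and let $u\in\cC_2$ satisfy $\cL u=0$. On $M_t$ we have $\cL w\leq-cw$, while $|\nabla w|/w$, $|\nabla r|$ and $|\cL r|$ are bounded. Thus $h=(K'+r)w$ satisfies $\cL h\leq0$ when $K'$ is large. For each $\eta>0$ we have $|u|\leq\eta h$ outside a compact set, hence everywhere by the maximum principle. So $u=0$.
\end{proof}

\section{Perturbation}

\subsection{Setting up the fixed point problem}

By Lemma \ref{normal} and (iii), we want to solve \eqref{closed} together with $E+\cL u+Q(\xi)=0$. Eliminating $u$, we look for a fixed point of
\[
\cG(\xi)=\tfrac12A(\xi,\xi)-\nabla\cL^{-1}\big(E+Q(\xi)\big)
\]
in the ball $\mathcal B=\{\xi\in\cC_1:\|\xi\|_1\leq t^{17/8}\}$.

\subsection{The quadratic estimate}

\begin{lemma}\label{quadratic}
For small $t$ and $\xi,\xi'\in\mathcal B$,
\[
\|A(\xi,\xi)-A(\xi',\xi')\|_1+\|Q(\xi)-Q(\xi')\|_0\leq Ct^{1/8}\|\xi-\xi'\|_1 .
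\]
\end{lemma}

\begin{proof}
By (i), $\rho^{-2}e^{-X/2}\leq Ct^{-2}$. So by \eqref{basic}, every $\xi\in\mathcal B$ satisfies
\begin{align}\label{small}
\rho(x)^{-1}|\xi|_{1,x}+|Z(\xi)|_{0,x}\leq Ct^{1/8}.
\end{align}
The local norms are submultiplicative up to a fixed constant. Hence
\[
|A(\xi+\xi',\xi-\xi')|_{1,x}\leq Ct^{1/8}|\xi-\xi'|_{1,x}.
\]
This bounds the first term and, by \eqref{basic}, the divergence term of $Q$. The power series $\log(I+Z)-Z$ starts at order two. So the remaining part of $Q(\xi)-Q(\xi')$ has local norm at most $Ct^{1/8}|Z(\xi-\xi')|_{0,x}$. Finally, $\|Z(\xi-\xi')\|_0\leq C\|\xi-\xi'\|_1$.
\end{proof}

\subsection{Proof of the Main Theorem}

By \eqref{basic}, Proposition \ref{inverse} and Lemma \ref{quadratic}, for $\xi,\xi'\in\mathcal B$,
\[
\|\cG(0)\|_1\leq Ct^{9/4-\epsilon}=Ct^{1/16}\cdot t^{17/8},\qquad\|\cG(\xi)-\cG(\xi')\|_1\leq Ct^{1/16}\|\xi-\xi'\|_1 .
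\]
For small $t$, therefore, $\cG$ is a contraction of $\mathcal B$. Its unique fixed point $\xi=\xi_t$ satisfies $\|\xi\|_1\leq Ct^{35/16}$. By Lemma \ref{normal}, $F_\xi$ is a $C^{1,1/2}$ Lagrangian immersion with $\theta+Y=\theta_0$. Put $L_t=F_\xi(M_t)$. By \eqref{small},
\begin{align}\label{close}
|F_\xi(x)-x|\leq Ct^{1/8}\rho(x),\qquad|dF_\xi-I|\leq Ct^{1/8}.
\end{align}

\emph{Embeddedness.} Suppose that $F_\xi(x)=F_\xi(y)$ with $\rho(y)\leq\rho(x)$. Then $|x-y|\leq Ct^{1/8}\rho(x)$, so $y\in U_x$. On the graph $U_x$, the map $F_\xi-\mathrm{id}$ is $Ct^{1/8}$-Lipschitz for the Euclidean distance. Hence $x=y$. Since $\xi$ is bounded, $F_\xi$ is also proper.

\emph{Smoothness.} Locally, $L_t$ is the graph of $\nabla v$ over a tangent plane, with $v\in C^{2,1/2}$. By \eqref{graphangle}, $\tr\arctan D^2v$ is an affine function of $(x,\nabla v)$. This is a smooth elliptic equation, so $v$ is smooth \cite[Lemma 17.16]{GT}. Thus $L_t$ is a smooth translating soliton. It is $C^1$-diffeomorphic, and hence diffeomorphic, to $S^{m-1}\times\R$.

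\emph{Convergence.} By (iv) and \eqref{close}, $L_t\to W_0\cup W_1$ in $C^1$ with multiplicity one on compact subsets of $\C^m\setminus\{0\}$. Also $\vol(L_t\cap B_s(0))\leq Cs^m$ for $s\leq\frac12$. This gives convergence as varifolds. Fix a real lift of $\theta_0$, and orient $L_t$, $W_0$ and $W_1$ so that $dz_1\wedge\dots\wedge dz_m$ has argument $\theta_0-Y$ modulo $2\pi$. Then the convergence also holds for currents.

\emph{Continuity.} Let $t_j\to t>0$. By Arzel\`a--Ascoli, a subsequence of the solutions $(\xi_{t_j},u_{t_j})$ converges locally in $C^1\times C^2$ to a solution $(\xi,u)$ on $M_t$, with $u\in\cC_2$ and $\|\xi\|_1\leq Ct^{35/16}\leq t^{17/8}$. Since $\cL$ is injective, $\xi$ is a fixed point of $\cG$ in $\mathcal B$, so $\xi=\xi_t$. Thus $t\mapsto L_t$ is continuous in the local $C^1$ topology. Translating back completes the proof. \qed

\begin{remark}
The same argument gives the examples with many ends and loops announced in \cite{Su}. Let $m\geq3$, and take $k$ distinct translates in the $X$-direction of each of $W_0$ and $W_1$. They meet in $k^2$ points, each as in \S\ref{reapers}, and we insert a neck at every one. Let $\rho$ be the minimum of $1$ and the distance to these points, and replace $\zeta$ by the sum of its translates to them. Parallel cylinders approach one another at infinity, so $U_x$ need no longer contain $M_t\cap B_{c_0\rho(x)}(x)$. That inclusion was used only for embeddedness. We obtain immersed solitons with $2k$ ends and free fundamental group of rank $(k-1)^2$.
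\end{remark}

\section{Approximate Solutions in Dimension Two}\label{two}

It remains to prove Proposition \ref{approx} for $m=2$. The logarithm in Lemma \ref{ends} is too large to cut off, so we first bend each cylinder to give it the same logarithmic term.

Fix $\nu$ and drop it from the notation. Parametrize $W$ isometrically by $F:\Pi\to W$, with $F(0)=0$ and $dF_0=\mathrm{id}$. Use orthonormal coordinates $y=(y_1,y_2)$ on $\Pi$, with $y_1$ along the straight factor. Then $X=\log\cosh(y_2+s_0)-\log\cosh s_0$ for some $s_0$, and
\[
\cL(e^{-X/2}v)=e^{-X/2}(\Delta-V)v,\qquad V=\tfrac14\big(1+\cosh^{-2}(y_2+s_0)\big)\in[\tfrac14,\tfrac12].
\]

\begin{lemma}\label{green}
There is a function $\Gamma$ on $W\setminus\{0\}$, even in $y_1$, such that $\cL\Gamma=0$ and $|\nabla^k\Gamma|\leq C_k\rho^{-k}e^{-X/2}$ for $k\geq1$. Near the origin, $\nabla\Gamma=y/|y|^2+O_*(r^{-1/2})$.
\end{lemma}

\begin{proof}
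Let $\ell$ be a compactly supported radial function, smooth away from $0$ and equal to $\log|y|$ near $0$. The function $h=(\Delta-V)\ell$, computed away from $0$, lies in $L^2(\R^2)$. By Lax--Milgram there is a unique $v\in H^1$ with $(\Delta-V)v=-h$, and it is even in $y_1$. Since $\Delta v\in L^2$, we have $v\in H^2$, so $v$ is bounded and $C^{0,1/2}$.

Put $\Gamma=e^{-X/2}(\ell+v)$. Away from $0$ we have $\cL\Gamma=0$, and $\Gamma=O(e^{-X/2})$ at infinity. Near $0$, the function $g=\Gamma-\log|y|-v(0)$ is $O(r^{1/2})$ and satisfies $\cL g=-\langle\nabla X,y\rangle/|y|^2=O_*(r^{-1})$. Interior estimates on balls of radius comparable to $\rho$ give the derivative bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx} for $m=2$]
Again let $R=t^{3/4}$, so that $t^2=R^{8/3}$. On $|y|\geq R/2$, solve \eqref{closed} with $u=\mu t^2\Gamma$, where $\mu=\mu_\nu$ is given by Lemma \ref{ends}. The only nonzero component of $A$ is the curvature $\kappa$ of the profile curve. So the equations are $\xi_1=\partial_1u$ and $\xi_2-\frac12\kappa\xi_2^2=\partial_2u$, and we take the small root. Then
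\begin{align}\label{bend}
|\nabla^k\xi|\leq C_kt^2\rho^{-1-k}e^{-X/2}\leq C_kt^{1/2}\rho^{1-k}.
\end{align}
Let $W^t$ be the normal graph of $\xi$. By Lemma \ref{normal} it is Lagrangian, and on it $E=Q(\xi)$. As $Q$ is at least quadratic, \eqref{bend} gives
\[
\rho^2|E|+\rho^3|\nabla E|\leq Ct^4\rho^{-2}e^{-X}\leq Ct^{5/2}e^{-X/2},
\]
which is stronger than (iii).

On $R/2\leq|y|\leq10R$ we have $F(y)=y+O_*(R^2)$ and
\[
\xi=\mu t^2y/|y|^2+O_*(t^2R^{-1/2}+t^4R^{-2})=\mu t^2y/|y|^2+O_*(R^2).
\]
Hence over the annulus $D\subset\Pi$ of \S\ref{surgery}, $W^t$ is the graph of $\mu t^2x/|x|^2+O_*(R^2)$. The remainder is a closed $1$-form. It is invariant under $x_1\mapsto-x_1$, because $W^t$ is invariant under $z_1\mapsto-z_1$. This reflection reverses the circles in $D$, so the form has zero period. It therefore equals $\nabla a$, where $a=O_*(R^3)$ is normalized to have mean zero on $D$.

Over $D$, the bent cylinder $W^t$ and the neck $tN$ now have potentials $\mu t^2\log|x|+a$ and $\mu t^2\log|x|+b_t$. Glue them as in \S\ref{surgery}, using the potential
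\[
\psi=\mu t^2\log|x|+\chi(|x|/R)\,a+\big(1-\chi(|x|/R)\big)\,b_t .
\]
Then $D^2\psi=O_*(R^{2/3})$. Because the logarithm is harmonic, $\Delta\psi=O_*(R)$. So $\tr\arctan D^2\psi=\Delta\psi+O_*(R^2)=O_*(R)$, and (iii) follows on the annuli and the neck as before.

By \eqref{bend}, the bent wings differ from $W_0$ and $W_1$ by $O(t^{1/2})$ in every $C^k$ norm at scale $\rho$. Moreover $R^{-1}M_t$ still converges smoothly to $\Pi_0\cup\Pi_1$ on $\frac14\leq r\leq8$. So the arguments for embeddedness and for (i), (ii) and (iv) apply unchanged.
\end{proof}

\end{document}
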